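\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp concentration inequalities in higher rank]{Sharp concentration inequalities\\ for coherent states of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Wehrl problem for the scalar holomorphic discrete series of Hermitian Lie groups of rank $r\geq2$. For every such representation and every $p\geq 2\sqrt r+3$ we prove that coherent states are the unique maximizers of every increasing convex functional of the $p$-th power of the coherent state transform. This yields a sharp Faber--Krahn inequality for the $L^p$ concentration on sets of any given measure, with all cases of equality. The optimal sets are not geodesic balls, and no isoperimetric inequality is used. With an explicit bound on $p$, the results also cover limits of the discrete series and wavelet transforms on symmetric cones. We do not reach the exponent $p=2$.
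\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A family of coherent states $\psi_z$ turns a unit vector $\psi$ into a function $z\mapsto|\langle\psi,\psi_z\rangle|$ on a phase space. We are concerned with the principle that this function is most concentrated when $\psi$ is itself a coherent state.

For the Heisenberg group, with concentration measured by entropy, this was conjectured by Wehrl and proved by Lieb \cite{Li}; see also Carlen \cite{Ca}. Lieb and Solovej \cite{LiSo1,LiSo2} replaced the entropy by an arbitrary convex functional and treated SU(2) and the symmetric representations of SU($N$). Nicola and Tilli \cite{NiTi} found the sets of given measure that carry the most mass. Building on their use of the isoperimetric inequality, Kulikov \cite{Ku} proved the conjecture of \cite{LiSo3} for SU(1,1). Frank \cite{Fr} and, independently, Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT} treated the plane, the sphere and the disk in a unified way, including the cases of equality.

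Frank \cite{Fr} asks how much of this survives for other Lie groups. For SU($n$,1) the answer is now known: Kalaj \cite{Ka} has solved the isoperimetric problem in complex hyperbolic space, to which the question had been reduced; see \cite{Si}. For compact semisimple groups, Zhang has proved the inequalities for the entropy and for powers; see the account in \cite{Re}. For the holomorphic discrete series of higher rank, van Haastrecht and Zhang \cite{HaZh} obtained the sharp bound on the $L^p$ norm when $p$ is an even integer. Their argument uses tensor products and controls only the integral over the whole phase space. We know of no published result in this setting for general convex functionals or for the concentration on a set. Such results are the subject of this paper.

Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain in its standard circled realization, and let $G$ be the universal cover of its connected automorphism group. We write $r$ for the rank and $g$ for the genus, and \emph{we assume throughout that $r\geq2$}. Up to coverings, the possibilities are as follows.
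$$
\begin{array}{c|cccccc}
G & \mathrm{SU}(r,s) & \mathrm{Sp}(2r,\R) & \mathrm{SO}^*(2k) & \mathrm{SO}_0(n,2) & E_{6(-14)} & E_{7(-25)}\\ \hline
n & rs & r(r+1)/2 & k(k-1)/2 & n & 16 & 27\\
r & r\leq s & r & \lfloor k/2\rfloor & 2 & 2 & 3\\
g & r+s & r+1 & 2k-2 & n & 12 & 18
\end{array}
$$
A point $z\in\Omega$ has singular values $t_1,\ldots,t_r\in[0,1)$. We put
$$
h(z):=\prod_{j=1}^r(1-t_j^2)\,,\qquad dm(z):=h(z)^{-g}\,dz\,,
$$
where $dz$ is Lebesgue measure. The measure $m$ is $G$-invariant. For SU($r,s$), the domain consists of the $r\times s$ matrices of norm less than one, and $h(z)=\det(1-zz^*)$.

For $\nu>n/r$ let $\mathcal H_\nu$ be the scalar unitary highest weight representation of $G$ with parameter $\nu$; we recall its construction in Section \ref{sec:analytic}. It belongs to the holomorphic discrete series if $\nu>g-1$ and is a limit of that series if $\nu=g-1$. Both cases are included, since $g-1>n/r$. The coherent states are the unit vectors $\psi_z$, $z\in\Omega$, in the orbit of the extremal weight vector, taken up to a phase. They satisfy $|\langle\psi_z,\psi_0\rangle|^2=h(z)^\nu$.

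Let $\mathcal K$ be the class of continuous, convex, nondecreasing functions $\Phi:[0,1]\to\R$ with $\Phi(0)=0$ and $\Phi\not\equiv0$. Our results hold for exponents
\begin{equation}\label{eq:p}
p>2\sqrt r+\frac{2g}{\nu}\,.
\end{equation}

\begin{theorem}\label{main}
Let $\nu>n/r$, let $p$ satisfy \eqref{eq:p} and let $\Phi\in\mathcal K$. Then every unit vector $\psi\in\mathcal H_\nu$ satisfies
$$
\int_\Omega\Phi(|\langle\psi,\psi_z\rangle|^p)\,dm(z)\leq\int_\Omega\Phi(h(z)^{p\nu/2})\,dm(z)\,.
$$
Equality holds if and only if $\psi=e^{i\theta}\psi_{z_0}$ for some $z_0\in\Omega$ and $\theta\in\R$.
\end{theorem}

The right side is finite because $p\nu/2>g$. In the discrete series and its limit one has $g/\nu\leq3/2$, with strict inequality in the discrete series. There, \eqref{eq:p} holds for every weight once $p\geq2\sqrt r+3$. In particular, $p\geq6$ suffices for all groups of rank two, among them the conformal groups $\mathrm{SO}_0(n,2)$.

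The generalized Wehrl conjecture for these groups is the same statement with $p=2$, and it would imply the statement for all $p\geq2$. We do not prove this conjecture, nor the entropy bound that it contains; see Subsection \ref{sec:limit}.

\begin{corollary}\label{maincor}
Let $\nu,p,\Phi$ be as in Theorem \ref{main}. Then every operator $\rho\geq0$ on $\mathcal H_\nu$ with $\Tr\rho=1$ satisfies
$$
\int_\Omega\Phi(\langle\rho\psi_z,\psi_z\rangle^{p/2})\,dm(z)\leq\int_\Omega\Phi(h(z)^{p\nu/2})\,dm(z)\,.
$$
Equality holds if and only if $\rho$ is the projection onto a coherent state.
\end{corollary}

The affine group also has a higher rank counterpart. Let $\Gamma$ be the symmetric cone of a simple Euclidean Jordan algebra $J$ of dimension $n$ and rank $r\geq 2$, with determinant $\det$ and trace form $(\cdot|\cdot)$. Examples are the positive definite matrices and the forward light cone. For $y\in\Gamma$ and $x\in J$ consider the wavelets
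$$
\psi_{y,x}(\xi):=c\,(\det y)^{\nu/2}(\det\xi)^{(\nu-n/r)/2}\,e^{-(y|\xi)+i(x|\xi)}\,,\qquad\xi\in\Gamma\,,
$$
where the constant $c>0$ normalizes them in $L^2(\Gamma)$.

\begin{theorem}\label{cone}
Let $\nu>n/r$, let $p$ satisfy \eqref{eq:p} with $g=2n/r$ and let $\Phi\in\mathcal K$. Among unit vectors $\psi\in L^2(\Gamma)$, the integral
$$
\iint_{\Gamma\times J}\Phi(|\langle\psi,\psi_{y,x}\rangle|^p)\,\frac{dy\,dx}{(\det y)^{2n/r}}
$$
is maximal precisely when $\psi=e^{i\theta}\psi_{y_0,x_0}$ for some $y_0\in\Gamma$, $x_0\in J$ and $\theta\in\R$.
\end{theorem}

In Section \ref{sec:fk} we deduce the sharp bound on $\int_E|\langle\psi,\psi_z\rangle|^p\,dm$ in terms of $m(E)$. The optimal sets are the images of the sets $\{h>t\}$ under $G$.

In higher rank these sets are not geodesic balls, and $h$ does not have a gradient of constant length on their boundaries. The argument of \cite{NiTi,Ku,Fr} is therefore not sharp even for coherent states. We study a maximizer $f$ instead. As in the work of Frank and Lieb \cite{FrLi}, which adapts an idea of Hersch \cite{He}, we fix a center of mass and test the second variation with $M_kf$, where $M_k$ is multiplication by a coordinate. We combine this with a version of Carlen's identity \cite{Ca}.

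There are two new steps. First, we also test with the \emph{adjoints} $M_k^*f$. Second, we link the two families of test vectors by an integration by parts formula whose kernel is bounded in the invariant metric (Lemma \ref{stein}). It plays the role of what is called a Stein kernel in probability. The obvious candidate is unbounded in rank at least two, and we repair it by averaging over dilates of $\Omega$. The formulas of Arazy and Zhang \cite{ArZh} and Upmeier \cite{Up} for $\sum M_kM_k^*$ and $\sum M_k^*M_k$ then force $f$ to be constant.

\section{Inequalities for analytic functions}\label{sec:analytic}

\subsection{Definitions and main result}

We recall some standard facts, for which we refer to \cite{Lo,FaKo1}. Inner products are linear in the first argument.

The space $V=\C^n$ carries a Jordan triple product $\{x,y,z\}=D(x,y)z$, which for matrices is $xy^*z+zy^*x$. We use the inner product $\langle x,y\rangle=g^{-1}\Tr D(x,y)$ and coordinates $z_k$ with respect to an orthonormal basis $b_1,\ldots,b_n$. One has
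\begin{equation}\label{eq:trace}
\sum_{l=1}^n\{z,b_l,b_l\}=g\,z\,.
\end{equation}
In terms of the root multiplicities $a\geq1$ and $b\geq0$,
\begin{equation}\label{eq:numbers}
\frac nr=1+\frac a2(r-1)+b\,,\qquad g=2+a(r-1)+b\,,\qquad\text{so}\quad\frac g2\leq\frac nr<g-1\,.
\end{equation}

Every $z\in V$ can be written as $z=\sum_{j=1}^rt_je_j$ with $t_j\geq0$ and a frame $e_1,\ldots,e_r$, which is an orthonormal system. The frame defines an orthogonal decomposition of $V$ into Peirce spaces $V_{ij}$, $0\leq i\leq j\leq r$, with $V_{00}=0$ and $V_{jj}=\C e_j$ for $j\geq1$. Put $t_0:=0$ and $h_j:=1-t_j^2$. Then, with $B(z)$ denoting the Bergman operator,
\begin{equation}\label{eq:peirce}
D(z,z)=t_i^2+t_j^2\qquad\text{and}\qquad B(z)=h_ih_j\qquad\text{on}\ V_{ij}\,.
\end{equation}

For a function $\chi$ let $\dbar\chi:=\sum_l(\partial\chi/\partial\bar z_l)\,b_l$. The function $\phi:=-\ln h$ satisfies
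\begin{equation}\label{eq:gradphi}
\dbar\phi(z)=\sum_{j=1}^r\frac{t_j}{1-t_j^2}\,e_j\,.
\end{equation}
It is a potential of the invariant K\"ahler metric $\langle B(z)^{-1}\cdot,\cdot\rangle$, whose volume form is $dm$. For real $\chi$ we write $|\nabla\chi|^2:=\langle B\dbar\chi,\dbar\chi\rangle$. We normalize the Laplacian by
$$
\int_\Omega\langle B\dbar\chi_1,\dbar\chi_2\rangle\,dm=-\int_\Omega\chi_1\Delta\chi_2\,dm
$$
for real $\chi_1,\chi_2$ with $\chi_1$ compactly supported. Then $\Delta$ annihilates pluriharmonic functions, and
\begin{equation}\label{eq:phi}
\Delta\phi=n\,,\qquad|\nabla\phi(z)|^2=|z|^2\,.
\end{equation}

The function $h$ is the diagonal of a polynomial $h(z,y)$ in $z$ and $\bar y$. This polynomial has no zeros on $\Omega\times\overline\Omega$ and satisfies $h(z,y)=1-\langle z,y\rangle+O(|y|^2)$. The function
$$
d(z,y):=\phi(z)+\phi(y)+\ln|h(z,y)|^2
$$
is invariant under the diagonal action of $G$.

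For $\nu>n/r$ we realize $\mathcal H_\nu$ as the Hilbert space of holomorphic functions on $\Omega$ with reproducing kernel $h(z,y)^{-\nu}$. The polynomials are dense in it, homogeneous polynomials of different degrees are orthogonal, and the operators $M_kf:=z_kf$ are bounded. The normalized kernels are $F_y:=h(y)^{\nu/2}h(\cdot,y)^{-\nu}$. We set
$$
u_f(z):=|f(z)|^2h(z)^\nu=|\langle f,F_z\rangle|^2\,.
$$
Thus $u_f\leq\|f\|^2$. Since polynomials are dense, $u_f$ tends to zero at $\partial\Omega$. The group $G$ acts unitarily, and its action replaces $u_f$ by its composition with an automorphism of $\Omega$.

If $\nu>g-1$, then $\|f\|^2=c_\nu\int_\Omega u_f\,dm$ with a constant $c_\nu>0$. For general $\nu$, choose an integer $k$ with $k\nu>g-1$. The theorem on products of reproducing kernels \cite{Ar} gives $\|f^k\|_{\mathcal H_{k\nu}}\leq\|f\|^k$, and hence
\begin{equation}\label{eq:weak}
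m(\{u_f\geq t\})\leq c_{k\nu}^{-1}\,t^{-k}\qquad\text{if}\ \|f\|\leq1\ \text{and}\ t>0\,.
\end{equation}

For the rest of the paper we fix $\nu>n/r$ and put
$$
\delta:=\frac g\nu\,,\qquad q:=\sqrt r+\delta\,.
$$
By \eqref{eq:numbers} we have $\delta<2$. Condition \eqref{eq:p} reads $p>2q$.

\begin{theorem}\label{analytic}
For all $f\in\mathcal H_\nu$ with $\|f\|=1$ and all $t\in(0,1)$,
$$
\int_\Omega(u_f^q-t)_+\,dm\leq\int_\Omega(h^{q\nu}-t)_+\,dm\,.
$$
\end{theorem}

\subsection{Proof of Theorem \ref{analytic}}

We call a smooth function $W:\R\to[0,\infty)$ \emph{admissible} if it vanishes near $-\infty$ and satisfies $W'\geq qW$. In this case
\begin{equation}\label{eq:growth}
W(s')\leq e^{-q(s-s')}\,W(s)\qquad\text{for}\ s'\leq s\,.
\end{equation}
For $0\neq f\in\mathcal H_\nu$ we write
$$
L:=\ln|f|^2\,,\qquad v:=\ln u_f=L-\nu\phi\,.
$$
The function $W(v)$ is smooth and has compact support in $\Omega\setminus\{f=0\}$, where $L$ is pluriharmonic. So neither $\partial\Omega$ nor the zeros of $f$ will contribute when we integrate by parts.

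The proof rests on four lemmas. The first is an operator inequality.

\begin{lemma}\label{commutator}
For all $f\in\mathcal H_\nu$,
$$
\sum_{k=1}^n\|M_kf\|^2-\frac n\nu\,\|f\|^2\leq\sum_{k=1}^n\|M_k^*f\|^2\,.
$$
\end{lemma}

\begin{proof}
Under the stabilizer of the origin, $\mathcal H_\nu$ is the orthogonal sum of irreducible spaces of polynomials $\mathcal P_{\mathbf m}$, indexed by integers $m_1\geq\ldots\geq m_r\geq0$. Put $\gamma:=a/2$ and
$$
\ell_j:=\nu+m_j-\gamma(j-1)\,,\qquad\nu_1:=\nu-\frac nr\,,\qquad\nu_2:=\nu-1-\gamma(r-1)\,.
$$
By \eqref{eq:numbers}, $0<\nu_1\leq\nu_2$ and $\ell_1>\ldots>\ell_r>1$. According to \cite{Up} and \cite{ArZh}, the operators $\sum M_k^*M_k$ and $\sum M_kM_k^*$ act on $\mathcal P_{\mathbf m}$ as the respective scalars
\begin{align*}
\alpha(\mathbf m)&=\sum_{j=1}^r\Big(1-\frac{\nu_1}{\ell_j}\Big)\prod_{i\neq j}\Big(1+\frac\gamma{\ell_j-\ell_i}\Big)\,,\\
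\beta(\mathbf m)&=\sum_{j=1}^r\Big(1-\frac{\nu_2}{\ell_j-1}\Big)\prod_{i\neq j}\Big(1-\frac\gamma{\ell_j-\ell_i}\Big)\,.
\end{align*}
We use the partial fraction expansions
$$
\prod_{i}\Big(1\pm\frac\gamma{x-\ell_i}\Big)=1\pm\sum_j\frac{\gamma}{x-\ell_j}\prod_{i\neq j}\Big(1\pm\frac\gamma{\ell_j-\ell_i}\Big)
$$
as $x\to\infty$, at $x=0$ with the upper sign, and at $x=1$ with the lower sign. They give
\begin{align*}
\alpha(\mathbf m)&=r-\frac{\nu_1}\gamma\Big(1-\prod_i\Big(1-\frac\gamma{\ell_i}\Big)\Big)\,,\\
\beta(\mathbf m)&=r-\frac{\nu_2}\gamma\Big(\prod_i\Big(1+\frac\gamma{\ell_i-1}\Big)-1\Big)\,.
\end{align*}
For $\mathbf m=0$ the products telescope, so $\alpha(0)=n/\nu$ and $\beta(0)=0$. When $m_j$ is raised by one, $\alpha$ and $\beta$ change by
$$
\frac{\nu_1}{\ell_j(\ell_j+1)}\prod_{i\neq j}\Big(1-\frac\gamma{\ell_i}\Big)
\qquad\text{and}\qquad
\frac{\nu_2}{\ell_j(\ell_j-1)}\prod_{i\neq j}\Big(1+\frac\gamma{\ell_i-1}\Big)\,,
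$$
respectively. Factor by factor, the first expression is no larger in absolute value than the second. Thus $\alpha(\mathbf m)-n/\nu\leq\beta(\mathbf m)$ for all $\mathbf m$.
\end{proof}

Next we give the version of Carlen's identity that we need.

\begin{lemma}\label{carlen}
Let $0\neq f\in\mathcal H_\nu$ and let $W$ be admissible. Then
$$
\frac1{\nu^2}\int_\Omega W'(v)|\nabla L|^2\,dm=\int_\Omega W'(v)|z|^2\,dm-\frac n\nu\int_\Omega W(v)\,dm\,.
$$
\end{lemma}

\begin{proof}
Let $\Theta:=\int W(v)\,dm$. Since $\Delta\phi=n$ and $\Delta v=-n\nu$ away from the zeros of $f$, integration by parts yields
$$
\int_\Omega W'(v)\langle B\dbar v,\dbar\phi\rangle\,dm=-n\Theta\,,\qquad\int_\Omega W'(v)|\nabla v|^2\,dm=n\nu\Theta\,.
$$
Now expand $|\nabla L|^2=|\nabla(v+\nu\phi)|^2$ and use \eqref{eq:phi}.
\end{proof}

The third lemma is the main step, and it is the source of the value of $q$.

\begin{lemma}\label{stein}
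Let $0\neq f\in\mathcal H_\nu$, let $W$ be admissible and let $\eta=(\eta_1,\ldots,\eta_n)$ be holomorphic on $\Omega\setminus\{f=0\}$. Then
$$
\left|\int_\Omega W(v)\sum_{k=1}^nz_k\eta_k\,dm\right|\leq\frac q\nu\int_\Omega W(v)\,|\eta|\,|\nabla L|\,dm\,.
$$
The inequality is strict unless the right side is zero.
\end{lemma}

\begin{proof}
Let $Y:=\sum_k\overline{\eta_k}\,b_k$. Then $\langle x,Y\rangle$ is holomorphic for each fixed $x\in V$, and so is $\zeta:=\langle z,Y\rangle=\sum_kz_k\eta_k$. For $\tau\geq0$ and $z\in e^{-\tau/2}\Omega$ we put
$$
\phi_\tau(z):=\phi(e^{\tau/2}z)\,,\qquad v_\tau:=L-\nu\phi_\tau-\nu r\tau\,,\qquad dm_\tau:=e^{n\tau+g\phi_\tau}\,dz\,.
$$
Note that $L$ is not dilated. We have $v_\tau\leq v$, and $L$ is bounded on the compact set $\{v\geq s\}$. Therefore $\{(\tau,z):v_\tau(z)\geq s\}$ is a compact subset of
$$
\{(\tau,z):\ \tau\geq0\,,\ e^{\tau/2}z\in\Omega\,,\ f(z)\neq0\}\,.
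$$
All integrands below are smooth and supported in such a compact set. We extend them by zero.

\emph{Step 1. Two integrations by parts.}
By \eqref{eq:gradphi},
$$
\dbar\phi_\tau=\sum_j\frac{e^\tau t_j}{1-e^\tau t_j^2}\,e_j\,,\qquad
\partial_\tau\phi_\tau=\langle\dbar\phi_\tau,z\rangle=\sum_j\frac{e^\tau t_j^2}{1-e^\tau t_j^2}=:X_\tau\,.
$$
Hence the derivative of $P(\tau):=\int\zeta\,W(v_\tau)\,dm_\tau$ is
$$
P'(\tau)=\int\zeta\,\big[-\nu(X_\tau+r)W'(v_\tau)+(n+gX_\tau)W(v_\tau)\big]\,dm_\tau\,.
$$
The Lebesgue integral of $\sum_l\partial_{\bar z_l}\big(\bar z_l\,\zeta\,W(v_\tau)e^{g\phi_\tau}\big)$ is zero, that is,
$$
0=\int\zeta\,\big[(\langle\dbar L,z\rangle-\nu X_\tau)W'(v_\tau)+(n+gX_\tau)W(v_\tau)\big]\,dm_\tau\,.
$$
Subtracting the two equations, we find
\begin{equation}\label{eq:first}
-P'(\tau)=\int\zeta\,W'(v_\tau)\,\big(\langle\dbar L,z\rangle+\nu r\big)\,dm_\tau\,.
\end{equation}

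We next rewrite the term that contains $\nu r$. For $c\geq0$ and a smooth function $U$ vanishing near $-\infty$, define
$$
(I_cU)(s):=\int_{-\infty}^se^{c(s-s')}U'(s')\,ds'=U(s)+c\int_{-\infty}^se^{c(s-s')}U(s')\,ds'\,.
$$
The function $K:=\nu^{-1}I_{\delta/2}W$ vanishes near $-\infty$ and satisfies
$$
\nu K'-\frac g2K=W'\,,\qquad K\geq0\,,\qquad K'\geq0\,.
$$
Let $A_\tau(z):=e^{-\tau}-\frac12D(z,z)$. By \eqref{eq:peirce} and \eqref{eq:trace},
$$
A_\tau\dbar\phi_\tau=z\,,\qquad\sum_l\partial_{\bar z_l}\langle A_\tau b_l,Y\rangle=-\frac g2\,\zeta\,.
$$
It follows that
\begin{align*}
&\sum_l\partial_{\bar z_l}\big(\langle A_\tau b_l,Y\rangle K(v_\tau)e^{g\phi_\tau}\big)\\
&\qquad=\Big[K'(v_\tau)\langle A_\tau\dbar L,Y\rangle-\Big(\nu K'(v_\tau)-\frac g2K(v_\tau)\Big)\zeta\Big]e^{g\phi_\tau}\,,
\end{align*}
and integration gives
\begin{equation}\label{eq:second}
\int\zeta\,W'(v_\tau)\,dm_\tau=\int K'(v_\tau)\langle A_\tau\dbar L,Y\rangle\,dm_\tau\,.
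\end{equation}

We insert \eqref{eq:second} into \eqref{eq:first} and integrate over $\tau\geq0$. Since $P(\tau)=0$ for large $\tau$, the result is
\begin{equation}\label{eq:kernel}
\int_\Omega\zeta\,W(v)\,dm=\int_\Omega\langle Z\dbar L,Y\rangle\,dm\,,\qquad Z(z):=R(z)\,\langle\cdot,z\rangle z+T(z)\,.
\end{equation}
Here, with $J_\tau:=e^{n\tau+g(\phi_\tau-\phi)}$,
$$
R:=\int_0^\infty W'(v_\tau)J_\tau\,d\tau\,,\qquad T:=\nu r\int_0^\infty K'(v_\tau)J_\tau A_\tau\,d\tau\,.
$$

\emph{Step 2. Bounds on $R$ and $T$.}
Fix $z$ and put $X:=X_0$. Since $n\leq gr$, we have
$$
J_\tau\leq e^{\delta(v-v_\tau)}\,,\qquad-\partial_\tau v_\tau=\nu(X_\tau+r)\geq\nu(X+r)\,.
$$
Moreover $0\leq A_\tau\leq A_0$ as long as $e^{\tau/2}z\in\Omega$. Taking $v_\tau$ as the variable of integration, we obtain
$$
0\leq R\leq\frac{(I_\delta W)(v)}{\nu(X+r)}\,,\qquad0\leq T\leq\frac{r\,(I_\delta K)(v)}{X+r}\,A_0\,.
$$
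The second formula for $I_c$ shows that $I_c$ preserves order. Together with \eqref{eq:growth} it also shows that $I_cW\leq\frac q{q-c}W$ for $c<q$. Since $q-\delta=\sqrt r$, we conclude that
\begin{equation}\label{eq:RT}
0\leq R\leq\omega\,,\qquad0\leq T\leq\omega\,\kappa r\,A_0\,,
\end{equation}
where
$$
\omega:=\frac{q\,W(v)}{\nu\sqrt r\,(X+r)}\,,\qquad\kappa:=\frac{q}{q-\delta/2}=\frac{\sqrt r+\delta}{\sqrt r+\delta/2}\,.
$$
Because $r\geq2$ and $\delta<2$, we have $\kappa<(\sqrt2+2)/(\sqrt2+1)=\sqrt2$.

\emph{Step 3. The norm of $ZB^{-1/2}$.}
The operators $A_0$, $T$ and $B$ are scalar on each Peirce space. So $ZB^{-1/2}$ preserves both $V':=\operatorname{span}\{e_1,\ldots,e_r\}$ and its orthogonal complement, and we may estimate it on each of them separately. Write $x_j:=t_j^2/(1-t_j^2)$, so that $X=\sum_jx_j$ and $h_j=(1+x_j)^{-1}$.

On $V'$ we have $A_0B^{-1/2}=1$, and the operator $\langle B^{-1/2}\cdot,z\rangle z$ has norm $|z|\,|B^{-1/2}z|$. By the concavity of $x\mapsto x/(1+x)$,
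$$
|z|^2\,|B^{-1/2}z|^2=\sum_j\frac{x_j}{1+x_j}\ \sum_jx_j(1+x_j)\leq\frac{rX}{r+X}\,X(1+X)\leq rX^2\,.
$$
By \eqref{eq:RT}, the norm of $ZB^{-1/2}$ on $V'$ is thus at most $\omega\,(\sqrt r\,X+\kappa r)$.

On the orthogonal complement the rank one term vanishes. On $V_{ij}$ the operator $A_0B^{-1/2}$ is the scalar $(h_i+h_j)/(2\sqrt{h_ih_j})$. Let $\sigma\in[1,1+X]$ be the larger of $h_i/h_j$ and $h_j/h_i$. The square of this scalar is $1+(\sigma-1)^2/(4\sigma)\leq1+X/4$. So here the norm of $ZB^{-1/2}$ is at most $\omega\,\kappa r\sqrt{1+X/4}$.

Since $\kappa<\sqrt2\leq\sqrt r$, we have
$$
\sqrt r\,X+\kappa r<\sqrt r\,(X+r)\,,\qquad\kappa^2r^2\Big(1+\frac X4\Big)<r\Big(2r+\frac{rX}2\Big)\leq r(X+r)^2\,.
$$
Hence $\|ZB^{-1/2}\|<\frac q\nu W(v)$ wherever $W(v)>0$, and $Z=0$ elsewhere. As $|B^{1/2}\dbar L|=|\nabla L|$ and $|Y|=|\eta|$, the lemma follows from \eqref{eq:kernel}.
\end{proof}

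For admissible $W$ we set $F(s):=\int_{-\infty}^sW(s')\,ds'$ and
$$
\mathcal I(f):=\int_\Omega F(\ln u_f)\,dm\,,\qquad S:=\sup\{\mathcal I(f):\ \|f\|=1\}\,.
$$
By \eqref{eq:weak}, $S$ is finite. The last lemma is a compactness argument in the manner of Brezis and Lieb \cite{BrLi}.

\begin{lemma}\label{exist}
If $S>0$, then the supremum $S$ is attained.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:growth}, we get $F(s+\ln\lambda)\leq\lambda^qF(s)$ for $0<\lambda\leq1$. Therefore
\begin{equation}\label{eq:sub}
\mathcal I(f)\leq S\,\|f\|^{2q}\qquad\text{if}\ \|f\|\leq1\,.
\end{equation}
Choose $t_*>0$ such that $F(\ln u)=0$ for $u\leq t_*$, and let $(f_j)$ be a maximizing sequence of unit vectors with $\mathcal I(f_j)>0$. Each $u_{f_j}$ exceeds $t_*$ at some point. By $G$-invariance we may assume that this point is the origin. A subsequence converges weakly, and hence locally uniformly, to some $f$ with $\lambda:=\|f\|^2\geq t_*$. Then $\|f_j-f\|^2\to1-\lambda<1$.

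Let $\epsilon>0$. On the compact set $\{u_f\geq\epsilon^2\}$ we have $u_{f_j}\to u_f$ uniformly. Off this set, $|u_{f_j}^{1/2}-u_{f_j-f}^{1/2}|\leq\epsilon$. The function $s\mapsto F(\ln s^2)$ is nonnegative and Lipschitz on $[0,1]$, and $m(\{u_{f_j}\geq t_*\})$ is bounded by \eqref{eq:weak}. It follows that
$$
S\leq\mathcal I(f)+\limsup_{j\to\infty}\mathcal I(f_j-f)+C\epsilon
$$
with $C$ independent of $\epsilon$. Letting $\epsilon\to0$ and using \eqref{eq:sub}, we obtain
$$
S\leq\mathcal I(f)+(1-\lambda)^qS\leq\big(\lambda^q+(1-\lambda)^q\big)S\,.
$$
Since $q>1$ and $\lambda>0$, this implies $\lambda=1$ and $\mathcal I(f)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
We first show that $S=\mathcal I(1)$ for every admissible $W$. This is clear if $S=0$. Otherwise let $f$ be a maximizer, which exists by Lemma \ref{exist}. The number $\Theta:=\int W(v)\,dm$ is positive.

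\emph{Step 1. Centering.}
The function $y\mapsto\int d(z,y)W(v(z))\,dm(z)$ tends to infinity at $\partial\Omega$, since $W(v)$ has compact support. So it has a minimum. After acting on $f$ with an element of $G$, we may assume that the minimum is at $y=0$. Since $d(z,y)=\phi(z)-2\re\langle z,y\rangle+O(|y|^2)$, this gives
\begin{equation}\label{eq:center}
\int_\Omega z_k\,W(v)\,dm=0\,,\qquad k=1,\ldots,n\,.
\end{equation}

\emph{Step 2. First and second variation.}
Let $e\in\mathcal H_\nu$ be orthogonal to $f$, and let $\epsilon\in\C$ be small. If we replace $f$ by $(f+\epsilon e)/\|f+\epsilon e\|$, then $v$ becomes
$$
v+\ln|1+\epsilon\,e/f|^2-\ln(1+|\epsilon|^2\|e\|^2)\,.
$$
The integrand of $\mathcal I$ stays supported in a fixed compact subset of $\Omega\setminus\{f=0\}$, so we may differentiate under the integral. At $\epsilon=0$ the derivative $\partial_\epsilon$ of $\mathcal I$ vanishes, and the derivative $\partial_\epsilon\partial_{\bar\epsilon}$ is nonpositive. This means that
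\begin{align}
\int_\Omega W(v)\,\frac ef\,dm&=\Theta\,\langle e,f\rangle&&\text{for all}\ e\in\mathcal H_\nu\,,\label{eq:el}\\
\int_\Omega W'(v)\,\Big|\frac ef\Big|^2\,dm&\leq\Theta\,\|e\|^2&&\text{for all}\ e\perp f\,.\label{eq:sv}
\end{align}
We could drop the orthogonality condition in \eqref{eq:el} because that identity is trivial for $e=f$.

\emph{Step 3. The test vectors.}
By \eqref{eq:center} and \eqref{eq:el}, $\langle M_kf,f\rangle=0$. Thus both $M_kf$ and $M_k^*f$ are orthogonal to $f$. Put
$$
\eta_k:=\frac{M_k^*f}{f}\,,\qquad N:=\sum_{k=1}^n\|M_k^*f\|^2\,.
$$
Taking $e=\sum_kM_kM_k^*f$ in \eqref{eq:el} and $e=M_k^*f$ in \eqref{eq:sv}, we find
\begin{equation}\label{eq:dual}
\int_\Omega W(v)\sum_kz_k\eta_k\,dm=\Theta N\,,\qquad\int_\Omega W'(v)|\eta|^2\,dm\leq\Theta N\,.
\end{equation}
Next we use Lemma \ref{carlen}, then \eqref{eq:sv} with $e=M_kf$, and then Lemma \ref{commutator}. This yields
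\begin{equation}\label{eq:primal}
\frac1{\nu^2}\int_\Omega W'(v)|\nabla L|^2\,dm\leq\Theta\Big(\sum_k\|M_kf\|^2-\frac n\nu\Big)\leq\Theta N\,.
\end{equation}

Suppose that $N>0$. By \eqref{eq:dual} the right side in Lemma \ref{stein} is then positive, so that inequality is strict. Using $qW\leq W'$, the Cauchy--Schwarz inequality, \eqref{eq:dual} and \eqref{eq:primal}, we arrive at
\begin{align*}
\Theta N&<\frac q\nu\int_\Omega W(v)|\eta||\nabla L|\,dm\\
&\leq\Big(\int_\Omega W'(v)|\eta|^2\,dm\Big)^{1/2}\Big(\frac1{\nu^2}\int_\Omega W'(v)|\nabla L|^2\,dm\Big)^{1/2}\leq\Theta N\,.
\end{align*}
This is impossible, so $N=0$. Hence $f$ is orthogonal to every polynomial that vanishes at the origin, and $f$ is constant. We have shown that $S=\mathcal I(1)$.

\emph{Step 4. Approximation.}
Fix $t\in(0,1)$. By mollification, $s\mapsto(s-t)_+$ is a uniform limit of smooth, convex, nondecreasing functions $\Psi$ that vanish on $[0,t/2]$. For $F(s):=\Psi(e^{qs})$ we have
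$$
F''(s)-qF'(s)=q^2e^{2qs}\,\Psi''(e^{qs})\geq0\,,
$$
so $W=F'$ is admissible. Therefore $\int\Psi(u_f^q)\,dm\leq\int\Psi(h^{q\nu})\,dm$ for every unit vector $f$. By \eqref{eq:weak} we may pass to the limit.
\end{proof}

\subsection{Density matrices and cases of equality}

For an operator $\rho\geq0$ on $\mathcal H_\nu$ with $\Tr\rho=1$, let $u_\rho(z):=\langle\rho F_z,F_z\rangle$.

\begin{proposition}\label{density}
Let $p>2q$ and $\Phi\in\mathcal K$. Then
$$
\int_\Omega\Phi(u_\rho^{p/2})\,dm\leq\int_\Omega\Phi(h^{p\nu/2})\,dm<\infty\,.
$$
Equality holds if and only if $\rho$ is the projection onto $F_y$ for some $y\in\Omega$.
\end{proposition}

\begin{proof}
The right side is finite since $\Phi(s)\leq\Phi(1)s$ and $p\nu/2>g$. By the spectral theorem, $u_\rho=\sum_j\lambda_ju_{f_j}$ with unit vectors $f_j$ and weights $\lambda_j\geq0$ of sum one. In particular, $u_\rho$ is continuous and tends to zero at $\partial\Omega$. The function $s\mapsto(s^q-t)_+$ is convex, so Theorem \ref{analytic} gives
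$$
H_\rho(t):=\int_\Omega(u_\rho^q-t)_+\,dm\leq\int_\Omega(h^{q\nu}-t)_+\,dm=:H_0(t)\,,\qquad0<t<1\,.
$$

Let $\sigma:=p/(2q)>1$ and $\Psi(s):=\Phi(s^\sigma)$. The right derivative $\Psi'(s)=\sigma s^{\sigma-1}\Phi'(s^\sigma)$ is nondecreasing and tends to zero as $s\to0$. It is strictly increasing near $s=1$ because $\Phi\not\equiv0$. Thus
$$
\Psi(s)=\int_{(0,1)}(s-t)_+\,d\mu(t)\,,\qquad0\leq s\leq1\,,
$$
with a positive measure $\mu=d\Psi'$ that gives positive mass to every interval $(1-\epsilon,1)$. Consequently,
$$
\int_\Omega\Phi(h^{p\nu/2})\,dm-\int_\Omega\Phi(u_\rho^{p/2})\,dm=\int_{(0,1)}(H_0-H_\rho)\,d\mu\geq0\,.
$$

If $\max u_\rho<1$, then $H_\rho(t)=0<H_0(t)$ for all $t$ close to one, and the inequality is strict. If $\max u_\rho=1$, then $\langle\rho F_y,F_y\rangle=1$ for some $y$, so $\rho$ is the projection onto $F_y$. In that case $u_\rho=e^{-\nu d(\cdot,y)}$, and equality holds by the invariance of $d$ and $m$.
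\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{maincor}}

In the realization of Section \ref{sec:analytic}, the extremal weight vector is the constant function $F_0=1$. Its orbit consists, up to phases, of the kernels $F_z$, so we may take $\psi_z=F_z$. Corollary \ref{maincor} is then Proposition \ref{density}. Theorem \ref{main} is the special case in which $\rho$ has rank one. \qed

\subsection{Proof of Theorem \ref{cone}}

We use standard facts on tube domains from \cite[Chapters VII, X and XIII]{FaKo2}. For $w\in\Gamma+iJ$ and $\nu>n/r-1$,
$$
\int_\Gamma e^{-(w|\xi)}(\det\xi)^{\nu-n/r}\,d\xi=C_\nu\,(\det w)^{-\nu}\,.
$$
It follows that
$$
\langle\psi_{y,x},\psi_{y',x'}\rangle=\frac{\det(2y)^{\nu/2}\det(2y')^{\nu/2}}{\det(y+y'-i(x-x'))^{\nu}}\,.
$$
The Cayley transform maps the tube $J+i\Gamma$ onto a bounded symmetric domain $\Omega$ of rank $r$ and genus $2n/r$. Let $z(y,x)$ be the image of $-x+iy$. Under this map the kernel $\det((w-\overline{w'})/i)^{-\nu}$ becomes $h(z,z')^{-\nu}$, multiplied by a factor $j(z)\overline{j(z')}$ with $j$ holomorphic and zero-free. Hence, after a choice of phases, the vectors $\psi_{y,x}$ have the same inner products as the kernels $F_{z(y,x)}$.

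Both families are total, the first by the injectivity of the Laplace transform. So there is a unitary map $L^2(\Gamma)\to\mathcal H_\nu$ that takes one family to the other, up to phases. The measure $(\det y)^{-2n/r}dy\,dx$ is invariant under the automorphisms of the tube and therefore corresponds to a constant multiple of $m$. The assertion now follows from Theorem \ref{main}. \qed

\subsection{Limitations of the method}\label{sec:limit}

The restriction on $p$ comes from the comparison in Step 3 of the proof of Theorem \ref{analytic}. Lemma \ref{stein} loses a factor $q$, and this loss is recovered from the inequality $W'\geq qW$. The term $\sqrt r$ in $q$ arises from the rank one part of the kernel $Z$, and the term $g/\nu$ from the growth of the invariant measure.

A kernel of smaller norm in \eqref{eq:kernel} would lower the threshold with no other change in the proof. For $p=2$, however, only $W'\geq W$ is available, so the argument could tolerate no loss at all. We expect that this case requires a further idea.

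\section{Faber--Krahn-type inequalities}\label{sec:fk}

For $0<t<1$ and $z_0\in\Omega$ let
$$
E_t(z_0):=\{z\in\Omega:\ |\langle\psi_z,\psi_{z_0}\rangle|^2>t^\nu\}\,.
$$
This is the image of $E_t(0)=\{h>t\}$ under any automorphism that takes $0$ to $z_0$, so it does not depend on $\nu$. As $t$ runs from $0$ to $1$, its measure decreases continuously and strictly from $\infty$ to $0$.

\begin{theorem}\label{fk}
Let $\nu>n/r$ and let $p$ satisfy \eqref{eq:p}. Let $E\subset\Omega$ be measurable with $0<m(E)<\infty$, and choose $t$ with $m(E_t(0))=m(E)$. Then every unit vector $\psi\in\mathcal H_\nu$ satisfies
$$
\int_E|\langle\psi,\psi_z\rangle|^p\,dm(z)\leq\int_{\{h>t\}}h^{p\nu/2}\,dm\,.
$$
Equality holds if and only if, for some $z_0\in\Omega$ and $\theta\in\R$, one has $\psi=e^{i\theta}\psi_{z_0}$ and $E=E_t(z_0)$ up to a null set.
\end{theorem}

This is the higher rank counterpart of the local $L^p$ inequality of Nicola and Tilli \cite{NiTi} and of the inequalities on the disk in \cite{RaTi,Fr}. In terms of singular values, the optimal sets centered at the origin are the sublevel sets of $-\sum_j\ln(1-t_j^2)$. The geodesic balls are the sublevel sets of $\sum_j(\operatorname{artanh}t_j)^2$. For $r\geq2$ no set belongs to both families, so geodesic balls are never optimal.

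\begin{proof}
Put $U(z):=|\langle\psi,\psi_z\rangle|^p$ and $s:=t^{p\nu/2}$. Theorem \ref{main} with $\Phi(x)=(x-s)_+$ gives
\begin{align*}
\int_EU\,dm&\leq\int_\Omega(U-s)_+\,dm+s\,m(E)\\
&\leq\int_\Omega(h^{p\nu/2}-s)_+\,dm+s\,m(E)=\int_{\{h>t\}}h^{p\nu/2}\,dm\,.
\end{align*}
The second inequality is an equality exactly when $\psi=e^{i\theta}\psi_{z_0}$. The first is an equality exactly when $\{U>s\}\subset E\subset\{U\geq s\}$ up to null sets. For $\psi=e^{i\theta}\psi_{z_0}$ we have $\{U>s\}=E_t(z_0)$, and $\{U=s\}$ is a null set because $h$ is a nonconstant polynomial. This proves the theorem.
\end{proof}

By the unitary map in the proof of Theorem \ref{cone}, the same statement holds for the wavelet transform on a symmetric cone.

\end{document}
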